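\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{num}{}{}{\itshape}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
\newtheoremstyle{numd}{}{}{\upshape}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{num}
\newtheorem{The}{Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{numd}
\newtheorem{Def}[The]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large Representation of the causal logic by quantum fields:\\[1mm] Fermi statistics, spin one half and the Dirac equation}
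\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask which quantum field theories represent the causal logic of Minkowski spacetime. By this we mean a covariant assignment of von Neumann algebras to its elements which takes orthocomplements to twisted commutants and countable orthogonal joins to generated algebras. Positive energy and a unique vacuum are assumed, but no fields and no particle content. We prove that on each light hyperplane every such representation is generated by a canonical Fermi field in the Fock representation. In particular, no nontrivial net of mutually commuting observable algebras represents the causal logic. If the Fermi field has finitely many components, it is the restriction of a multiplet of Weyl spinor Wightman fields. If in addition it creates states of finite mean energy, it obeys the Dirac equation with strictly positive masses, and the representation is a finite product of free Majorana theories. All these products occur, and their one-particle part gives back the achronal localization of the electron.
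\end{abstract}

\section{Introduction}

The causal logic $\mathcal C$ of Ceg{\l}a and Jadczyk \cite{CJ77} is the orthomodular lattice of those Borel subsets of Minkowski spacetime which are complete with respect to achronal separateness. A covariant representation of $\mathcal C$ by effects (RCL) localizes a particle causally on all achronal surfaces at once \cite{C24}. Castrigiano, De Rosa and Moretti \cite{CDM26} have constructed an RCL for the Dirac system and, by compression, for the electron. They expect it to be the one-particle part of a localization of the quantized field. We address the general question behind this expectation: which quantum field theories represent $\mathcal C$?

{\bf The lattice postulate.} Haag proposed tentatively that the net of local algebras should be a homomorphism from the lattice of causally complete regions to the lattice of von Neumann algebras \cite[III.4]{H96}. For $\mathcal C$ this is too much to ask. As Casini noted \cite{Ca02}, the join of two timelike separated points has interior points, so single points would have to carry observables. For particles one therefore keeps only the orthocomplement and the joins of \emph{orthogonal} sets. We do the same for algebras and speak of a {\bf field representation of the causal logic} (FRCL). Both Bose and Fermi statistics are admitted.

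{\bf Causal systems.} In quantum mechanics Castrigiano \cite{C17} showed that Dirac and Weyl fermions are the only sharply and causally localizable systems, given real mass, finite spinor dimension and a regularity condition. We obtain a counterpart of this result in quantum field theory. Here even the existence of fields and the linearity of their dynamics have to be proved.

{\bf Light hyperplanes and canonical fields.} The restriction of given fields to light hyperplanes goes back to Schlieder and Seiler \cite{SS72}. Driessler \cite{D77} showed that only free fields can be restricted, under assumptions which include c-number commutation relations. The transverse factorization of the vacuum on such hyperplanes is used in \cite{W12} and analyzed for the free scalar field in \cite{MTW22}. Powers \cite{P67} proved that an irreducible Fermi field is free if it satisfies the canonical anticommutation relations (CAR) at fixed time and a regularity condition. In the present work the field, its statistics, the CAR and its spin are conclusions.

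\subsection*{Achievements of this work}

$\bullet$ {\bf Fermi statistics.} Every FRCL is a CAR net in the Fock representation on each light hyperplane, see (\ref{CAR}). No further hypothesis is needed. Hence the causal logic has no nontrivial representation with Bose statistics (\ref{NOBOSE}).

\noindent$\bullet$ {\bf Spin one half.} If the CAR field has finitely many components, the FRCL is determined by a multiplet of Weyl spinor Wightman fields with finite K\"all\'en--Lehmann measure (\ref{SPIN}).

\noindent$\bullet$ {\bf Dirac equation.} The FRCL with finitely many components and finite energy are exactly the finite products of free massive Majorana theories (\ref{MAIN}). A Dirac field is a pair of these with equal masses. The RCL of the electron is recovered by \eqref{EL}.

Finite energy is a hypothesis of the same kind as Powers' regularity condition. It enters only in sec.\,\ref{SDE}, and we do not know whether it can be dropped.

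\section{Notations and notions}\label{NN}

{\bf Causal logic.} We use the notation of \cite{CDM26}. Events $\fx\ne\mathfrak y$ are orthogonal if $(\fx-\mathfrak y)^{\cdot2}\le0$. The complement of a set $M$ is $M^\perp$, and its completion is $M^\wedge=M^{\perp\perp}$. The maximal achronal sets are the graphs of the $1$-Lipschitz functions on $\R^3$. The elements of $\mathcal C$ are the completions of the achronal Borel sets, and each element is the completion of any of its maximal achronal subsets \cite{CJ77,C24}. So for a Borel subset $\Delta$ of a maximal achronal set $\Lambda$,
\begin{equation}\label{COMP}
\Delta^\wedge=(\Lambda\setminus\Delta)^\perp .
\end{equation}
The group $\tilde{\mathcal P}=ISL(2,\C)$ acts through $x_0+x\sigma\mapsto A(x_0+x\sigma)A^*$ and translations.

{\bf Graded algebras.} A self-adjoint unitary $\Gamma$ splits vectors and operators into even and odd ones. The bracket $[A,B\}$ of homogeneous operators is the anticommutator if both are odd and the commutator otherwise. For a von Neumann algebra $\mathcal M=\Gamma\mathcal M\Gamma$, the {\bf twisted commutant} $\mathcal M^t$ is spanned by the homogeneous operators whose brackets with $\mathcal M$ vanish. One has $\mathcal M^{tt}=\mathcal M$.

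{\bf Fock spaces.} The Fock space over a graded space $\cK=\cK^+\oplus\cK^-$ is symmetric in $\cK^+$ and antisymmetric in $\cK^-$. Put $\phi(\xi)=a(\xi)+a^*(\xi)$. Suppose $\cK^+=0$, and let $L$ be a closed real subspace with real orthogonal complement $L^\circ$. Then twisted duality holds \cite{F83,BJL02}:
\begin{equation}\label{FOIT}
\big(\{\phi(\xi):\xi\in L\}''\big)^t=\{\phi(\xi):\xi\in L^\circ\}''.
\end{equation}

{\bf Standard subspaces.} A closed real subspace $H$ is standard if $H\cap iH=0$ and $H+iH$ is dense. Its modular operator and conjugation are denoted by $\delta$ and $J$. They commute with every unitary mapping $H$ onto $H$, and with every bounded self-adjoint operator mapping $H$ into $H$. We use two further facts \cite{B92,L08,LW11}.

(S1) If $P\ge0$ and $e^{\pm isP}H\subset H$ for $s\ge0$, then $\delta^{iu}P\delta^{-iu}=e^{\mp2\pi u}P$ and $JPJ=P$.

(S2) Suppose the upper sign holds and $\ker P=0$. Then the Hilbert space is $L^2(\R_+)\otimes\mathfrak k$ with a real Hilbert space $\mathfrak k$, the operator $P$ is multiplication by $p\in\R_+$, and $H=H_0\otimes\mathfrak k$. Bounded operators commuting with $P,\delta,J$ act on $\mathfrak k$ alone. The irreducible pair is unique up to equivalence. With
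$$\hat f(p)=\pi^{-1/2}\int e^{isp}f(s)\,ds,\qquad p>0,$$
one may take for $H_0$ the closure of $\{\sqrt p\,\hat f\}$ (Bose model) or of $\{\hat f\}$ (Fermi model), where $f$ runs through the real test functions on $\R_+$. Note that $f\mapsto\hat f$ is a real-linear isometry of $L^2(\R;\R)$ onto $L^2(\R_+;\C)$.

\section{Field representations of the causal logic}

\begin{Def}\label{DEF}
Let $W$ be a positive energy representation of $\tilde{\mathcal P}$ on a separable Hilbert space $\cH$. Suppose that the translation invariant vectors are the multiples of a $W$-invariant unit vector $\Omega$. Let $\Gamma$ be a grading which commutes with $W$ and fixes $\Omega$. An FRCL assigns to each $M\in\mathcal C$ a von Neumann algebra $\cF(M)=\Gamma\cF(M)\Gamma$ such that
\begin{itemize}
\item[(a)] $\cF(M^\perp)=\cF(M)^t$;
\item[(b)] $\cF(\R^4)=B(\cH)$, and $\cF(\bigvee_nM_n)=\bigvee_n\cF(M_n)$ for every sequence of mutually orthogonal $M_n$;
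\item[(c)] $W(g)\cF(M)W(g)^{-1}=\cF(g\cdot M)$ for $g\in\tilde{\mathcal P}$.
\end{itemize}
\end{Def}

The case $\Gamma=I$ is that of a net of observables. No relation between $\Gamma$ and the rotation by $2\pi$ is assumed. Put $\omega(A)=\la\Omega,A\Omega\ra$, and write $\cF(\Delta)=\cF(\Delta^\wedge)$ for achronal Borel sets. By orthomodularity $\cF$ is monotone. Hence on every maximal achronal set $\Lambda$,
\begin{equation}\label{BOOL}
\cF(\Lambda)=B(\cH),\qquad \cF(\Lambda\setminus\Delta)=\cF(\Delta)^t,\qquad \cF\Big(\bigcup_n\Delta_n\Big)=\bigvee_n\cF(\Delta_n).
\end{equation}
If two maps obey \eqref{BOOL}, the Borel subsets of $\Lambda$ on which they agree form a $\sigma$-algebra. The next proof uses the device of \cite[App.\,D]{CDM26} of exchanging a part of a maximal achronal set.

\begin{Lem}\label{DET}
Two FRCL on the same graded space are equal if they agree on the Borel subsets of all light hyperplanes.
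\end{Lem}

\begin{proof}
Let $\Lambda$ be the graph of $\tau$, let a light hyperplane be the graph of $\lambda$, and put $O=\{\tau>\lambda\}$. The graph of $\min(\tau,\lambda)$ is maximal achronal and coincides with $\Lambda$ over $\R^3\setminus O$. By \eqref{COMP} the graphs of $\tau|_O$ and $\lambda|_O$ have the same completion. So the two FRCL agree on all sets $\Lambda\cap\{\fx\cdot\mathfrak e>c\}$ with $\mathfrak e$ lightlike and future directed. These sets generate the Borel $\sigma$-algebra of $\Lambda$.
\end{proof}

{\bf Majorana representations.} By \cite[sec.\,6 and 7.2]{CDM26}, the Dirac system of mass $m>0$ has a covariant projection valued RCL $F^{\textsc d}$, given by the flux of the Dirac current. Its compression to the electron space $\cH^e$ is $F^e$. The charge conjugation $\Theta$ is an antiunitary involution which commutes with the Poincar\'e group, exchanges the signs of the energy and preserves the current. So it commutes with $F^{\textsc d}$.

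The map $\xi\mapsto(\xi+\Theta\xi)/\sqrt2$ identifies $\cH^e$, as a real Hilbert space, with the fixed space of $\Theta$. It carries $F^{\textsc d}(M)$ to a real orthogonal projection $F_m(M)$ on $\cH^e$. For masses $m_1,\dots,m_r>0$ we define, on the antisymmetric Fock space over the sum of the $r$ electron spaces,
$$\cF_{m_1,\dots,m_r}(M)=\big\{\phi(\xi):\xi\in\operatorname{ran}\,(F_{m_1}(M)\oplus\dots\oplus F_{m_r}(M))\big\}''.$$

\begin{Pro}\label{MAJ}
With the second quantized representation of $\tilde{\mathcal P}$ and with $\Gamma$ the parity of the particle number, $\cF_{m_1,\dots,m_r}$ is an FRCL. For $\xi\in\cH^e$,
\begin{equation}\label{EL}
\la\xi,F^e(M)\xi\ra=\tfrac12\big(\|F_m(M)\xi\|^2+\|F_m(M)\,i\xi\|^2\big).
\end{equation}
\end{Pro}

\begin{proof}
Property (a) follows from \eqref{FOIT}, and (b), (c) are inherited from $F^{\textsc d}$. Further,
$\|F_m(M)\xi\|^2=\la\xi,F^e(M)\xi\ra+\operatorname{Re}\la\xi,F^{\textsc d}(M)\Theta\xi\ra$, and the last term changes sign under $\xi\mapsto i\xi$.
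\end{proof}

\section{Fock structure on a light hyperplane}\label{SFS}

From now on $\cF$ is an arbitrary FRCL. Write $\fx=(s+t,y_1,y_2,s-t)$, so that $\fx^{\cdot2}=4st-|y|^2$. The translation by $(s,y,t)$ is represented by $\exp i(sP-yk+tQ)$, where $P=P_0-P_3\ge0$ and $Q=P_0+P_3\ge0$. The squared mass is $\sM^2=PQ-k^2$.

One has $\ker P=\C\Omega$. Indeed, the spectral projections of the uncountably many open lightlike rays are mutually orthogonal and unitarily equivalent, so they vanish by separability.

We fix the light hyperplane $\chi=\{t=0\}$ with coordinates $(s,y)$. For a Borel set $D\subset\R^2$ put $\cF_D=\cF(\R\times D)$, and let $\Pi_D$ be the projection onto $\cH_D=\overline{\cF_D\Omega}$.

\begin{Lem}\label{FACT}
The map $A\Omega\otimes B\Omega\mapsto AB\Omega$, for $A\in\cF_D$ and $B\in\cF_{D^c}$, identifies $\cH_D\otimes\cH_{D^c}$ with $\cH$, and $\cF_D=B(\cH_D)\otimes I$. The slice map $E_D=\operatorname{id}\otimes\,\omega$ maps $\cF(\Delta)$ into $\cF(\Delta\cap(\R\times D))$ for every Borel $\Delta\subset\chi$.
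\end{Lem}

\begin{proof}
Both algebras are invariant under $e^{isP}$. So for homogeneous $A,B$ one has $\omega(Ae^{isP}B)=\pm\omega(Be^{-isP}A)$. The two sides have their spectra in opposite half-lines, hence in $\{0\}$. Therefore $\omega(AB)=\omega(A)\omega(B)$, and the map is isometric. It is onto by \eqref{BOOL}.

The same argument, applied on $\cH_D$ to the commutant of $\cF_D$, shows that this commutant is trivial. The last claim holds since $E_D$ is normal, $E_D(AB)=A\,\omega(B)$, and $\cF(\Delta)$ is generated by its parts over $D$ and $D^c$.
\end{proof}

In the same way $\cH$ factorizes over every finite Borel partition of $\R^2$. It follows that $\Pi_D\Pi_{D'}=\Pi_{D\cap D'}$, that $\Pi_D\in\cF_{D^c}$, and that $E_D(A)\Omega=\Pi_DA\Omega$. By \eqref{BOOL}, $D_n\uparrow D$ implies $\Pi_{D_n}\uparrow\Pi_D$. Let $\gamma$ be a Gaussian probability measure on $\R^2$.

\begin{Lem}\label{CONT}
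For each $\Phi\in\cH$, $\|(I-\Pi_{D^c})\Phi\|\to0$ as $\gamma(D)\to0$.
\end{Lem}

\begin{proof}
Let $P_D$ be the restriction of $P$ to $\cH_D$, tensored with the identity. The operators $T(D)=P_D(I+P)^{-1}$ are additive in $D$ and satisfy $0\le T(D)\le I-\Pi_{D^c}$. So they form a translation covariant positive operator valued measure on $\R^2$. By Fubini's theorem it vanishes on Lebesgue null sets. For such a set $P_D=0$, whence $\cH_D=\C\Omega$ and $\Pi_{D^c}=I$.

Suppose now $\gamma(D_j)<2^{-j}$. The sets $G_n=\bigcup_{j\ge n}D_j$ decrease to a null set. Hence $\Pi_{D_n^c}\ge\Pi_{G_n^c}\uparrow I$, which proves the claim.
\end{proof}

A {\bf cell} is a half-open dyadic square in $\R^2$. Put
$$\cK=\{\xi\in\cH:\xi=\Pi_D\xi+\Pi_{D^c}\xi\ \text{ for all }D\},$$
and let $\Pi$ be the projection onto $\cK$. The space $\cK$ is graded and is invariant under the stabilizer of $\chi$, which permutes the sets $\R\times D$. On $\cK$ the operators $Y(D)=\Pi_D$ form a projection valued measure without atoms.

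The next result is a graded form of a theorem of Araki and Woods \cite{AW66}. The use of random sets follows Tsirelson \cite{T14}.

\begin{Pro}\label{FOCK}
$\cH$ is the Fock space over $\cK$. For each cell $C$, the factorization $\cH_C\otimes\cH_{C^c}$ is the one induced by $\cK=Y(C)\cK\oplus Y(C^c)\cK$. Moreover
\begin{equation}\label{PI}
\Pi=\lim_n\sum_C(\Pi_C-\Pi_\emptyset)
\end{equation}
strongly, where the sum runs over the cells of side $2^{-n}$.
\end{Pro}

\begin{proof}
The operators $N_n=\sum_C(I-\Pi_{C^c})$ count the excited cells of side $2^{-n}$. They commute and increase to an operator $N$ with values in $\{0,1,\dots,\infty\}$.

Let $D$ be a random union of such cells, each taken independently with probability $\theta$. The expectation of $\Pi_{D^c}$ is $(1-\theta)^{N_n}$, and that of $\gamma(D)$ is $\theta$. By (\ref{CONT}), $(1-\theta)^{N_n}\to I$ strongly as $\theta\to0$, uniformly in $n$. So $N$ is finite.

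The eigenspace $N=1$ consists of the vectors with $\xi=\sum_C(\Pi_C-\Pi_\emptyset)\xi$ for every $n$. By (\ref{CONT}) it equals $\cK$, and \eqref{PI} follows.

The number $N$ is additive over the tensor factors. So the eigenspace $N=N_n=j$ is the orthogonal sum of the products $Y(C_1)\cK\otimes\dots\otimes Y(C_j)\cK$ over all sets of $j$ distinct cells. As $n\to\infty$ these spaces exhaust the eigenspace $N=j$. The Fock space has the same description, since $Y$ has no atoms.

For homogeneous $A_i\in\cF_{C_i}$ with $\xi_i=A_i\Omega\in\cK$, map $A_1\cdots A_j\Omega$ to $a^*(\xi_1)\cdots a^*(\xi_j)\Omega$. Both expressions are multilinear and graded symmetric in the $\xi_i$, and they have the same inner products. So the map is compatible with refinement of the cells, and it extends to the required unitary.
\end{proof}

{\bf Modular structure.} Let $\chi_+=\{s>0\}\subset\chi$. A direct computation gives
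$$\chi_+^\perp=\{s\le0,\ t\ge0\},\qquad \chi_+^\wedge=\{s\ge0,\ t\le0\}\setminus\{s=t=0\}.$$
If $\Phi\perp\cF(\chi_+)\Omega$ and $A\in\cF(\chi_+)$, then $\la\Phi,e^{isP}A\Omega\ra$ vanishes for $s\ge0$. Since $P\ge0$, it vanishes for all $s$, and $\Phi=0$ by \eqref{BOOL}. The same holds for $\chi\setminus\chi_+$. So $\Omega$ is cyclic and separating for both algebras, and
$$H=\overline{\cF(\chi_+)_{sa}\Omega}$$
is standard. It is mapped into itself by $e^{isP}$ for $s\ge0$ and by $e^{itQ}$ for $t\le0$, and onto itself by $e^{-iyk}$. By (S1), $\sM^2$ commutes with $\delta$ and $J$. Hence
\begin{equation}\label{MASS}
\beta(\sM^2)H\subset H\qquad\text{for every real bounded Borel function }\beta .
\end{equation}

\begin{Pro}\label{MOD}
There is a real graded Hilbert space $K=K^+\oplus K^-$ with
$$\cK=L^2(\R_+)\otimes L^2(\R^2)\otimes K,$$
such that $P$ is multiplication by $p$, $Y$ is the position measure on $\R^2$, and $k=-i\nabla_y$. The subspace $H_1=\Pi H=H\cap\cK$ is given by the Bose model on $\cK^+$ and by the Fermi model on $\cK^-$. There is a normalized positive operator valued measure $\rho$ on $K$ with
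\begin{equation}\label{KL}
\Pi\,\beta(\sM^2)|_{\cK}=I\otimes I\otimes\int\beta(m^2)\,d\rho .
\end{equation}
\end{Pro}

\begin{proof}
By (\ref{FACT}) and \eqref{PI}, the operators $\Pi_D$ and $\Pi$ preserve $H$, and so does $\Gamma$. Thus they commute with $\delta$ and $J$, and $H_1$ is standard in $\cK$. Apply (S2) to its even and odd parts. The measure $Y$ and the transverse translations act on the multiplicity space. The imprimitivity theorem then gives the first claims.

By \eqref{MASS}, the self-adjoint operator $T=\Pi\beta(\sM^2)|_{\cK}$ preserves $H_1$. So it commutes with $\delta$ and $J$, and it clearly commutes with $P$ and $k$. It remains to show that it commutes with $y$.

The null rotation $(s,y)\mapsto(s+vy,y)$, $v\in\R^2$, stabilizes $\chi$ and commutes with $T$. So $T$ preserves $H_v=\Pi\,\overline{\cF(\{s>vy\})_{sa}\Omega}$. Let $c_\pm$ be the supremum and infimum of $vy$ on a cell $C$. By (\ref{FACT}),
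$$Y(C)e^{ic_+P}H_1\subset Y(C)H_v\subset Y(C)e^{ic_-P}H_1 .$$
Refining the cells gives $H_v=e^{iP\,vy}H_1$. Therefore $T$ commutes with
$$e^{iP\,vy}\,\delta^{iu}\,e^{-iP\,vy}\,\delta^{-iu}=\exp\big(i(1-e^{-2\pi u})P\,vy\big)$$
for all $u,v$, and hence with $y$.
\end{proof}

We call $\dim K$ the {\bf number of components} of $\cF$.

\section{Commutation with the Fock fields}

So far $\phi(\zeta)$ is merely an operator on Fock space. We now show that its commutation with a local algebra can be read off in the vacuum. The first step is an asymptotic version of Malament's theorem \cite{M96}: a small region contains no exact detector for the excitations in $\cK$.

Call $\xi\in\cK$ {\bf simple} if it is the tensor product of a function in $C_c(\R^2)$ and a homogeneous vector in $L^2(\R_+)\otimes K$.

\begin{Lem}\label{MAL}
Let $S$ be a bounded interval and let $C_n$ be cells with sides $\epsilon_n\to0$. Let $Z_n\in\cF(S\times C_n)$ be a bounded sequence of homogeneous operators with $Z_n\Omega\to0$. Then $\|Z_nY(C_n)\xi\|=o(\epsilon_n)$ for every simple $\xi$.
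\end{Lem}

\begin{proof}
Let $V_n$ be the unitary dilation of $y$ by the factor $\epsilon_n$ on $\cK$, and let $C$ be the unit cell. By translation covariance and the uniform continuity of the factor in $C_c(\R^2)$, it suffices to assume $C_n=\epsilon_nC$ and to show $Z_nV_n\zeta\to0$ for all $\zeta\in\cK$.

(a) For $b=(s,t)$ put
$$U_n(b)=e^{i(sP+\epsilon_n^2tQ)}\ \text{ on }\cH,\qquad u(b)=e^{i(sP+tk^2/P)}\ \text{ on }\cK .$$
Then $U_n(b)V_n=e^{i\epsilon_n^2t\sM^2/P}V_nu(b)$. By \eqref{KL}, the joint spectral measure of $(P,\sM^2)$ in $V_n\zeta$ does not depend on $n$. Hence
\begin{equation}\label{SCALE}
U_n(b)V_n\zeta-V_nu(b)\zeta\to0 .
\end{equation}
By L\'evy's continuity theorem, the spectral measures of $(P,\epsilon_n^2Q)$ in the vectors $V_n\zeta$ are tight.

(b) Put $q_n=Z_n^*Z_n$ and $q_n(b)=U_n(b)q_nU_n(b)^{-1}$. The operator $q_n$ acts on the factor $\cH_{C_n}$, and $q_n\Omega\to0$. So $q_nV_n\zeta\to0$ if $Y(C)\zeta=0$. By \eqref{SCALE}, $q_n(b)V_n\zeta\to0$ if $Y(C)u(-b)\zeta=0$.

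For $t\ne0$ these two subspaces together span a dense subspace. Indeed, a nonzero solution of the free Schr\"odinger equation on $\R^2$ cannot have compact support at two different times.

Now let $s>|S|$ and $t<0$. Then $S\times C_n$ is orthogonal to its translate, so the even operators $q_n$ and $q_n(b)$ commute. It follows that $q_nq_n(b)V_n\zeta\to0$ for all $\zeta$. Replacing $\zeta$ by $u(b)\zeta$ gives $q_nU_n(b)q_nV_n\zeta\to0$.

(c) Put $v_n=q_nV_n\zeta$. By (b), $\la v_n,U_n(b)v_n\ra\to0$ for $b$ in an open set. Let $\nu$ be a vague limit point of the spectral measures of $(P,\epsilon_n^2Q)$ in $v_n$. Its Fourier transform vanishes on that open set. Since $\nu$ is supported in the positive quadrant, the transform is the boundary value of a holomorphic function on a tube. So $\nu=0$. Together with the tightness in (a), this gives $\|Z_nV_n\zeta\|^2=\la V_n\zeta,v_n\ra\to0$.
\end{proof}

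Call a homogeneous $\zeta\in\cK$ {\bf blind} to a Borel set $\Delta\subset\chi$ if $\omega([\phi(\zeta),A\})=0$ for all homogeneous $A\in\cF(\Delta)$. For even $\zeta$ this means that $\operatorname{Im}\la\zeta,A\Omega\ra=0$ for all self-adjoint $A\in\cF(\Delta)$. For odd $\zeta$ the imaginary part is replaced by the real part.

\begin{Pro}\label{COMM}
Let $\zeta$ be blind to $\Delta$. If $\zeta$ is even, then $e^{i\phi(\zeta)}\in\cF(\Delta)^t$. If $\zeta$ is odd, then $\phi(\zeta)\in\cF(\Delta)^t$.
\end{Pro}

\begin{proof}
By \eqref{BOOL} we may assume that $\Delta$ is bounded. Let $A\in\cF(\Delta)$ be homogeneous. Let $\Phi,\Phi'$ be vectors of the form $a^*(\xi_1)\cdots a^*(\xi_j)\Omega$ with simple $\xi_i$. Such vectors span a core for $\phi(\zeta)$. So it suffices to show that the form $\la\Phi,[\phi(\zeta),A\}\Phi'\ra$ vanishes.

Write $\zeta=\sum_C\zeta_C$ with $\zeta_C=Y(C)\zeta$, for the cells of side $\epsilon$. Only the $O(\epsilon^{-2})$ cells which meet the projection of $\Delta$ contribute, and for these $\sum\|\zeta_C\|=O(\epsilon^{-1})$. We show that each contributes $o(\epsilon)\|\zeta_C\|$, uniformly in $C$.

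(a) Since $\|Y(C)\xi_i\|=O(\epsilon)$, one has in $\cH_C\otimes\cH_{C^c}$
$$\Phi=\Omega\otimes\Phi^C_0+\sum_i\pm Y(C)\xi_i\otimes\Phi^C_i+O(\epsilon^2).$$
Here $\Phi_i^C\in\cH_{C^c}$ differs by $O(\epsilon)$ from a vector $\Phi_i$ which does not depend on $C$. The same holds for $\Phi'$.

Choose homogeneous $X,X'\in\cF_{C^c}$ of rank one on $\cH_{C^c}$, with $X\Omega=\Phi_i^C$, $X'\Omega=\Phi'^{\,C}_l$ and the same norms as these vectors. Put $B=E_C(X^*AX')$. Checking first on products of operators over $C$ and $C^c$, one sees that $B\in\cF(\Delta\cap(\R\times C))$. The scalar $\omega(B)$ has zero bracket with $\phi(\zeta_C)$, so we may replace $B$ by $Z=B-\omega(B)$.

Up to $O(\epsilon^2)\|\zeta_C\|$, the contribution of $C$ is then a sum of boundedly many terms
$$\pm\,\omega([\phi(\zeta_C),Z\}),\qquad\pm\la Y(C)\xi,[\phi(\zeta_C),Z\}\Omega\ra,\qquad\pm\la\Omega,[\phi(\zeta_C),Z\}Y(C)\xi\ra ,$$
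where $\xi$ is one of finitely many fixed simple vectors.

(b) The first term vanishes. Indeed, $Z\Omega$ and $Z^*\Omega$ lie in $\cH_C$, so $\zeta_C$ may be replaced by $\zeta$, which is blind to $\Delta$.

Next, $Z\Omega=(\Pi_C-\Pi_\emptyset)X^*AX'\Omega$, and $I-\Pi_{C^c}$ commutes with $X^*$. Hence
$$\|Z\Omega\|\le\|X\|\,\|(I-\Pi_{C^c})A\Phi'_l\|+O(\epsilon).$$
By (\ref{CONT}) this tends to $0$ uniformly in $C$, and likewise $\|Z^*\Omega\|\to0$. The second term is bounded by
$$\|\phi(\zeta_C)Y(C)\xi\|\,\|Z\Omega\|+\|Z^*Y(C)\xi\|\,\|\zeta_C\| .$$
By (\ref{MAL}), applied along arbitrary sequences of cells, this is $o(\epsilon)\|\zeta_C\|$ uniformly in $C$. The third term is treated in the same way.
\end{proof}

\section{Fermi statistics}

Additivity on irregular subsets of the light rays in $\chi$ now excludes the even part of $\cK$.

\begin{Pro}\label{EVEN}
$K^+=0$.
\end{Pro}

\begin{proof}
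Fix a real $g\in L^2(\R^2)\otimes K^+$. For a real Lipschitz function $f$ of compact support put $\zeta_f=\sqrt p\,\hat f\otimes g$. Then $\|\zeta_f\|^2\le\|f\|_2\|f'\|_2\|g\|^2$, and $\operatorname{Im}\la\zeta_{f_1},\zeta_{f_2}\ra$ is a multiple of $\int f_1f_2'$.

(a) \emph{If $f$ is constant on a bounded interval $S=(b,c)$, then $\zeta_f$ is blind to $S\times\R^2$.}

First let $f=0$ on $S$. Split $f=f_-+f_+$ with supports in $(-\infty,b]$ and $[c,\infty)$, and let $A\in\cF(S\times\R^2)$ be even and self-adjoint. Then $\Pi A\Omega\in e^{ibP}H_1$, so $\operatorname{Im}\la\zeta_{f_-},A\Omega\ra=0$ by the Bose model. The vector $\zeta_{f_+}\in e^{icP}H$ is a limit of vectors $A'\Omega$ with $A'\in\cF(\{s>c\})$ even and self-adjoint. These operators commute with $A$, so $\operatorname{Im}\la\zeta_{f_+},A\Omega\ra=0$.

For a general constant, subtract a multiple of $f_0(\cdot/R)$, where $f_0=1$ near $0$. The corresponding vectors tend weakly to zero as $R\to\infty$.

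By (\ref{COMM}) and \eqref{BOOL}, $e^{i\phi(\zeta_f)}$ therefore commutes with $\cF(O\times\R^2)$ whenever $f$ is locally constant on the open set $O\subset\R$.

(b) Call a Borel set $B\subset\R$ \emph{thin} if, for arbitrarily small $\ell$, every interval $S$ of the grid $\ell\mathbb Z$ satisfies $|S\setminus B|\ge\ell^2$. \emph{If $B$ is thin and $f\in C_c^\infty(\R)$ is real, then $e^{i\phi(\zeta_f)}$ commutes with $\cF(B\times\R^2)$.}

Choose compact sets $G_S\subset S\setminus B$ with $|G_S|\ge\ell^2/2$. Let $f_\ell$ agree with $f$ on the grid, with $f_\ell'$ constant on each $G_S$ and zero elsewhere. Then $\|f_\ell-f\|_2=O(\ell)$ and $\|f_\ell'\|_2=O(\ell^{-1/2})$, so $\zeta_{f_\ell}\to\zeta_f$. Moreover $f_\ell$ is locally constant on an open set containing $B$. The claim follows from (a).

(c) Put $O_j=2^{-j}\mathbb Z+(0,4^{-j})$. Each set $\R\setminus\bigcup_{j\ge n}O_j$ is thin. The complement of their union is a null set by the Borel--Cantelli lemma, so it is thin as well. By \eqref{BOOL}, $e^{i\phi(\zeta_f)}$ commutes with $B(\cH)$. Hence $\zeta_f=0$ for all $f$, and $g=0$.
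\end{proof}

So $K=K^-$. The map $h\mapsto\hat h$, with the transform taken in $s$, is a real-linear isometry of $L^2(\chi;K)$ onto $\cK$. Put $\psi(h)=\phi(\hat h)$. These operators satisfy the CAR
$$\psi(h)\psi(h')+\psi(h')\psi(h)=2\la h,h'\ra .$$

\begin{The}\label{CAR}
Let $\cF$ be an FRCL. Then $\cH$ is the antisymmetric Fock space over $\cK$ with vacuum $\Omega$, one has $\Gamma=(-1)^N$, and for every Borel set $\Delta\subset\chi$
$$\cF(\Delta)=\{\psi(h):h\in L^2(\Delta;K)\}'',\qquad \Pi\,\overline{\cF(\Delta)_{sa}\Omega}=\{\hat h:h\in L^2(\Delta;K)\}.$$
\end{The}

\begin{proof}
Let $\cA(\Delta)$ be the algebra generated by these $\psi(h)$. By \eqref{FOIT}, $\cA$ obeys \eqref{BOOL}. By (\ref{FOCK}), it agrees with $\cF$ on $\R\times C$ for all cells $C$.

If $h$ vanishes on $\chi_+$, then $\hat h$ is real orthogonal to $H_1$, so it is blind to $\chi_+$. By (\ref{COMM}) and \eqref{FOIT}, $\cF(\chi_+)\subset\cA(\chi_+)$.

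If $h$ vanishes off $\chi_+$, then $\hat h$ is a limit of vectors $A\Omega$ with $A\in\cF(\chi_+)$ odd and self-adjoint. So it is blind to $\chi\setminus\chi_+$. By (\ref{COMM}) and duality, $\cA(\chi_+)\subset\cF(\chi_+)$.

The translates of $\chi_+$ and the sets $\R\times C$ generate the Borel sets of $\chi$. Hence $\cA=\cF$ on $\chi$. The last formula holds because the odd elements of $\cF(\Delta)$ anticommute with $\psi(h)$ for $h\in L^2(\chi\setminus\Delta;K)$.
\end{proof}

\begin{Cor}\label{NOBOSE}
If $\Gamma=I$, then $\cH=\C\Omega$. This remains true if \emph{(\ref{DEF})(a)} is weakened to locality, $\cF(M^\perp)\subset\cF(M)'$.
\end{Cor}

\begin{proof}
From sec.\,\ref{SFS} up to (\ref{EVEN}) only the inclusion $\cF(M^\perp)\subset\cF(M)^t$ was used. If $\Gamma=I$, then $K=K^+=0$.
\end{proof}

\begin{Lem}\label{SQ}
If $g\in\tilde{\mathcal P}$ and $W(g)\cK=\cK$, then $W(g)\phi(\xi)W(g)^{-1}=\phi(W(g)\xi)$ for all $\xi\in\cK$.
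\end{Lem}

\begin{proof}
By linearity and continuity, let $\xi=\hat h$, where $h$ vanishes off a bounded set $\Delta$ such that $g\cdot\Delta$ lies in $\{t\le0\}$ or in $\{t\ge0\}$. Then $g\cdot\Delta$ lies in the completion of a translate of $\chi_+$ or of $\chi\setminus\chi_+$. By (\ref{CAR}), both sides belong to the algebra of this half-plane. They agree on its separating vector $\Omega$.
\end{proof}

\section{Spin one half}

Let $\dim K<\infty$. Extend $\psi$ complex-linearly to $L^2(\chi;K_\C)$, so that $\psi(h)\Omega=\hat h$ and $\psi(h)^*=\psi(\bar h)$. Let $e_1,e_2$ be the standard basis of $\C^2$. For spinors $z,z'$ put
$$\la z,z'\ra_\fp=z^*(p_0-\vec p\,\sigma)z' .$$
This form satisfies $\la Az,Az'\ra_{A\cdot\fp}=\la z,z'\ra_\fp$, and $\la e_1,e_1\ra_\fp=p_0-p_3=p$. Let $d\Omega_m=(4\pi^3p)^{-1}dp\,d^2k$ be the invariant measure on the positive mass shell, $m\ge0$. Write $\tilde f(\fp)=\int e^{i\fp\cdot\fx}f\,ds\,dy\,dt$, and let $f_t$ be the restriction of $f$ to fixed $t$.

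\begin{The}\label{SPIN}
Let $\cF$ have finitely many components. Then $\dim K=2r$ is even, and $K_\C$ has an orthonormal basis $\kappa_1,\dots,\kappa_r,\bar\kappa_1,\dots,\bar\kappa_r$ with the following properties. There are odd bounded operators $\Psi_j(f,z)$, tempered in $f$ and linear in $z\in\C^2$, such that
\begin{gather}
\Psi_j(f,e_1)=\int e^{itQ}\psi(f_t\kappa_j)e^{-itQ}\,dt,\label{FIELD}\\
W(g)\Psi_j(f,z)W(g)^{-1}=\Psi_j(f\circ g^{-1},Az)\qquad\text{for }g=(\mathfrak a,A),\label{COV}\\
\|\Psi_j(f,z)\Omega\|^2=\int d\rho_{jj}\int\la z,z\ra_\fp\,|\tilde f(\fp)|^2\,d\Omega_m ,\label{TWO}
\end{gather}
where $\rho_{jj}=\la\kappa_j,\rho\,\kappa_j\ra$. Moreover $\Psi_j(f,z)\in\cF(M)$ whenever $\operatorname{supp}f\subset M$. These fields determine $\cF$, and $\Gamma$ is the rotation by $2\pi$.
\end{The}

\begin{proof}
(a) \emph{The stabilizer.} The matrices $A=\left(\begin{smallmatrix}a&b\\0&a^{-1}\end{smallmatrix}\right)$ stabilize $\chi$. They scale its volume by $|a|^2$ and $t$ by $|a|^{-2}$. By (\ref{CAR}), $W(A)$ acts on $L^2(\chi;K)$ covariantly with respect to the multiplication operators and the translations. Hence
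$$W(A)h=|a|^{-1}R(A)\,h\circ A^{-1}$$
with an orthogonal representation $R$ on $K$. A connected solvable group has abelian image in a finite dimensional orthogonal group. So $R$ depends only on $a$, and $K_\C$ has an orthonormal basis of eigenvectors. Let $\kappa$ be one of them, with unitary character $c$ of $\C\setminus\{0\}$.

(b) \emph{The field.} Define $\Psi(f,e_1)$ by \eqref{FIELD} for $\kappa$. By (\ref{SQ}), an upper triangular $A$ transforms it into $|a|c(a)\Psi(f\circ A^{-1},e_1)$. Therefore
$$\Psi(f,Ae_1)=W(A)\Psi(f\circ A,e_1)W(A)^{-1},\qquad A\in SL(2,\C),$$
defines $\Psi(f,z)$ consistently for $z\ne0$. It satisfies \eqref{COV} and
$$\Psi(f,az)=|a|c(a)\Psi(f,z).$$
It belongs to $\cF(M)$ if $\operatorname{supp}f\subset M$, and $\Psi(f,z)\Omega$ is continuous in $z$. Formula \eqref{TWO} holds for $z=e_1$ by \eqref{KL}, and for all $z$ by covariance. The adjoint field belongs to $\bar\kappa$ in the same way. What has to be proved is linearity in $z$.

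Let $\rho_0$ be the trace of $\rho$. By \eqref{TWO} and the Cauchy--Schwarz inequality,
$$\la\Psi(f,z)\Omega,\Psi(f',z')\Omega\ra=\int d\rho_0\int w_{z,z'}(\fp)\,\overline{\tilde f(\fp)}\tilde f'(\fp)\,d\Omega_m$$
with $|w_{z,z'}(\fp)|\le\text{const}\cdot p_0$. Put $w=w_{e_1,e_2}$.

(c) \emph{For $\rho_0$-almost every $m$, the function $w$ is affine on the mass shell.} Let $X$ and $X'$ be odd self-adjoint operators in the algebras of $\chi_+$ and of its complement. By \eqref{MASS}, $\operatorname{Re}\la\beta(\sM^2)X\Omega,X'\Omega\ra=0$. The same holds for all Poincar\'e transforms of $\chi_+$. Two spacelike separated points have neighbourhoods in the completion and in the complement of such a transform. Hence
$$\int\beta(m^2)\,\mathcal D_m(\fx)\,d\rho_0=0\quad\text{for spacelike }\fx,\qquad
\mathcal D_m(\fx)=\int\big(w\,e^{i\fp\cdot\fx}+w'e^{-i\fp\cdot\fx}\big)d\Omega_m .$$
Here $w'$ is the corresponding density of the adjoint field, which obeys the same bound.

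Since $\beta$ is arbitrary, $\mathcal D_m$ vanishes at spacelike points for almost every $m$. It is a tempered solution of the Klein--Gordon equation, so its Cauchy data at $x_0=0$ are supported at the origin. Their Fourier transforms are multiples of
$$p_0^{-1}\big(w(\vec p)+w'(-\vec p)\big)\qquad\text{and}\qquad w(\vec p)-w'(-\vec p).$$
These are therefore polynomials. By the bounds on $w,w'$, their degrees are at most $0$ and $1$. This proves (c).

(d) \emph{The character.} Every pair of independent spinors has the form $(Ae_1,bAe_2)$ with $b=\det(z,z')$. So $w$ determines $w_{z,z'}$ for all such pairs. Letting $z'\to z$ shows that $w\ne0$.

For $A=\operatorname{diag}(a,a^{-1})$, covariance and homogeneity give
$$w(A^{-1}\cdot\fp)=\overline{c(a)}^{\,2}\,w(\fp).$$
The affine functions are spanned by
$$1,\quad\la e_1,e_2\ra_\fp,\quad\la e_2,e_1\ra_\fp,\quad\la e_1,e_1\ra_\fp,\quad\la e_2,e_2\ra_\fp .$$
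Under $\fp\mapsto A^{-1}\cdot\fp$ these are multiplied by $1$, $\bar a/a$, $a/\bar a$, $|a|^2$, $|a|^{-2}$. As $c$ is a continuous unitary character, it is $1$, $a/|a|$ or $\bar a/|a|$.

If $c=1$, then $w$ depends only on $m$, and $w_{z,z'}=|\det(z,z')|\,w$. This tends to $0$ as $z'\to z$, which contradicts \eqref{TWO}.

If $c(a)=a/|a|$, then $w$ is a function of $m$ times $\la e_1,e_2\ra_\fp$. So $w_{z,z'}$ is the same function times $\la z,z'\ra_\fp$, first for independent pairs and then for all pairs by continuity. This kernel is sesquilinear, so $\Psi(f,z)\Omega$ is linear in $z$. As $\Omega$ separates the algebras of bounded regions, $\Psi(f,z)$ is linear in $z$.

In the third case $\bar\kappa$ belongs to the second. Choose $\kappa_1,\dots,\kappa_r$ as an orthonormal basis of the eigenspace of $a/|a|$.

(e) Since $R(-1)=-I$, (\ref{SQ}) gives $W(-I_2)=(-1)^N=\Gamma$. The operator $\psi(h\kappa_j)$ is the strong limit of $\Psi_j(f,e_1)$ as $f$ tends to $h$ times the Dirac measure in $t$. By (\ref{CAR}), covariance and (\ref{DET}), the fields determine $\cF$.
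\end{proof}

\section{The Dirac equation}\label{SDE}

\begin{Def}
An FRCL has {\bf finite energy} if the vectors in $\cK$ with finite expectation value of $P_0$ are dense in $\cK$.
\end{Def}

For $\dim K<\infty$ this is equivalent to $\int m^2\,d\rho<\infty$. Indeed, $2P_0=P+(k^2+\sM^2)/P$. By \eqref{KL}, a vector of finite mean energy takes its values in the subspace of $K_\C$ on which this moment is finite. Conversely, if the moment is finite, all test functions of $(p,k)\in\R_+\times\R^2$ with compact support have finite mean energy.

Regard $\Psi_j$ as the row $(\Psi_j(\cdot,e_1),\Psi_j(\cdot,e_2))$ of operator valued distributions, and let $\Psi_j^*$ be the row of adjoints. Put
$$\mathsf D=-i\Big(\partial_0-\sum_{l=1}^3\sigma_l\partial_l\Big),\qquad\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\eta_j=\Psi_j\mathsf D\varepsilon ,$$
where the derivatives act on $\Psi_j$. The symbol of $\mathsf D$ is $p_0+\vec p\,\sigma$, the adjugate of $p_0-\vec p\,\sigma$. From $\varepsilon\bar A=A^{*-1}\varepsilon$ one sees that $\eta_j$ transforms like $\Psi^*_j$. One also has $\mathsf D\varepsilon\bar{\mathsf D}\varepsilon=-\Box$.

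\begin{Pro}\label{EQ}
If $\cF$ has finitely many components and finite energy, the $\kappa_j$ can be chosen such that the Dirac equation holds in Majorana form,
\begin{equation}\label{DIRAC}
\Psi_j\mathsf D\varepsilon=m_j\Psi_j^*,\qquad m_j\ge0 .
\end{equation}
\end{Pro}

\begin{proof}
(a) \emph{Restriction to $\chi$.} Let $\eta$ be the first entry of $\eta_j$. From \eqref{TWO},
$$\|\eta(f)\Omega\|^2=\int m^2\,d\rho_{jj}\int p\,|\tilde f|^2\,d\Omega_m ,$$
and the same holds for $\eta^*$ with $\bar\kappa_j$ in place of $\kappa_j$.

For $h\in C_c^\infty(\chi)$ put $f_\nu=h(s,y)d_\nu(t)$, where $d_\nu\ge0$ is smooth, has integral one and is supported in $(-1/\nu,0)$. By finite energy and dominated convergence, $\eta(f_\nu)\Omega$ and $\eta(f_\nu)^*\Omega$ converge. The first limit $v(h)$ satisfies
\begin{equation}\label{NORM}
\|v(h)\|^2=\|\hat h\|^2\int m^2\,d\rho_{jj}.
\end{equation}

(b) \emph{$v(h)\in\cK$.} Let $h$ be supported in $(s_0,\infty)\times\operatorname{int}C$ for a cell $C$. Let $v'$ be the limit of $X_\nu\Omega$, where $X_\nu$ is the real or the imaginary part of $\eta(f_\nu)$.

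The support of $f_\nu$ is orthogonal to $\chi\cap\{s\le s_0\}$. For large $\nu$ it is also orthogonal to any given bounded subset of $\R\times C^c$. By locality, \eqref{BOOL} and Kaplansky's density theorem, $\operatorname{Re}\la v',A\Omega\ra=0$ for all odd self-adjoint $A$ in
$$\mathcal N=\cF(\{s\le s_0\})\vee\cF_{C^c}.$$
Now $\Pi_C\in\mathcal N$. For odd $B\in\mathcal N$ take $A=(I-\Pi_C)B+B^*(I-\Pi_C)$, so that $A\Omega=(I-\Pi_C)B\Omega$. The vectors $B\Omega$ are dense in the odd subspace. Hence $\Pi_Cv'=v'$.

Thus $v(h)$ is an odd vector in $\cH_C$. By \eqref{NORM}, $v$ extends to $L^2(\chi)$, and $v(1_{\R\times C}h)\in\cH_C\ominus\C\Omega$ for all cells. Summing over the cells and using \eqref{PI} gives $v(h)\in\cK$ and $v(1_{\R\times C}h)=Y(C)v(h)$.

(c) \emph{The field equation.} The bounded map $\hat h\mapsto v(h)$ intertwines $P$, $Y$ and $k$. So it is multiplication by a $K_\C$-valued function of $p$. Covariance under $\operatorname{diag}(a,a^{-1})$ with $a>0$ makes this function constant. Covariance for $|a|=1$ puts its value in the span of the $\bar\kappa_l$. Thus
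$$v(h)=\sum_l\mu_{jl}\,\psi(h\bar\kappa_l)\Omega$$
for a matrix $\mu$. Translating in $t$ and integrating shows that the first entry of $\eta_j-\sum_l\mu_{jl}\Psi_l^*$ annihilates $\Omega$. By Lorentz covariance so does the second. As $\Omega$ separates local algebras,
$$\Psi_j\mathsf D\varepsilon=\sum_l\mu_{jl}\Psi^*_l .$$

(d) \emph{The masses.} Combining this equation with its adjoint gives $-\Box\Psi_j=\sum_l(\mu\bar\mu)_{jl}\Psi_l$. Hence $\sum_j\int m^2d\rho_{jj}=\operatorname{tr}\mu\bar\mu$. By \eqref{NORM} the same sum equals $\operatorname{tr}\mu\mu^*$. Therefore
$$\operatorname{tr}\,(\mu-\mu^T)(\mu-\mu^T)^*=0,$$
and $\mu$ is symmetric. Takagi's factorization gives $\mu=U\operatorname{diag}(m_j)U^T$ with $U$ unitary and $m_j\ge0$. Replacing the multiplet $\Psi$ by $U^*\Psi$ yields \eqref{DIRAC}.
\end{proof}

\begin{The}\label{MAIN}
An FRCL with $\cH\ne\C\Omega$ has finitely many components and finite energy if and only if it is unitarily equivalent to a Majorana representation $\cF_{m_1,\dots,m_r}$ with $m_1,\dots,m_r>0$. The equivalence intertwines $W$, $\Omega$, $\Gamma$ and the algebras of all $M\in\mathcal C$. The masses are unique up to order.
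\end{The}

\begin{proof}
(a) Let $\cF$ have finitely many components and finite energy. \emph{The masses in \eqref{DIRAC} are positive.}

Suppose $m_j=0$, so that $\Box\Psi_j=0$. Let $\Lambda=\{x_0=|x|\}$, which is maximal achronal, and put $\Lambda_R=\Lambda\cap\{x_0\le R\}$. Let $f$ be supported in the unit ball about the event $(-4,0)$. By Huygens' principle, $f$ differs by $\Box$ of a compactly supported test function from a test function supported in
$$\{R\le x_0\le R+1,\ |x|\ge x_0+2\}\subset\Lambda_R^\perp .$$
So $\Psi_j(f,z)\in\cF(\Lambda_R)^t$ for all $R$. By \eqref{BOOL} this odd operator is a scalar, hence zero. This contradicts \eqref{TWO}.

(b) \emph{The masses determine $\cF$.} By \eqref{DIRAC}, $\sM=m_j$ on the part of $\cK$ belonging to $\kappa_j$ and $\bar\kappa_j$. So the vectors $\Psi_j(f,e_1)\Omega$ and $\Psi_j(f,e_1)^*\Omega$ lie in $\cK$. In the realization (\ref{MOD}) they are given by \eqref{FIELD} with $Q=(k^2+m_j^2)/P$.

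The first entry of \eqref{DIRAC} expresses $\partial_s\Psi_j(\cdot,e_2)$ through $\Psi_j(\cdot,e_1)$ and its adjoint. The operator $P$ is injective on odd vectors and commutes with $\Pi$. Hence $\Psi_j(f,e_2)\Omega$ and $\Psi_j(f,e_2)^*\Omega$ also lie in $\cK$, and they are determined by $m_j$.

By \eqref{COV}, $\cK$ is $W$-invariant, and $W|_{\cK}$ is determined by the masses. By (\ref{SQ}), $W$ is its second quantization. Now (\ref{CAR}) determines $\cF$ on $\chi$, covariance determines it on all light hyperplanes, and (\ref{DET}) determines it on $\mathcal C$.

(c) \emph{The Majorana representations have the stated invariants.} The range of $F_m((\R\times D)^\wedge)$ is invariant under $e^{isP}$. Since $P>0$ on $\cH^e$, it is a complex subspace. So for $\cF_{m_1,\dots,m_r}$ the space $\cH_D$ is the Fock space over the sum of these ranges. It follows that $N$ is the particle number and that $\cK$ is the one-particle space.

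On each electron space the translations of $\chi$ act with multiplicity two. Hence $\dim K=2r$, the energy is finite, and the masses in \eqref{DIRAC} are $m_1,\dots,m_r$. They are the eigenvalues of $\sM$ on $\cK$, so they are unique. Together with (\ref{MAJ}), (a) and (b), this proves the theorem.
\end{proof}

\section{Recent related developments and outlook}

By (\ref{MAIN}), the only particles described by an FRCL with finitely many components and finite energy are free massive fermions of spin one half. For a single such particle, $F_m(M)$ is the real projection onto $\Pi\,\overline{\cF(M)_{sa}\Omega}$. So \eqref{EL} derives the localization probabilities of \cite{CDM26} from the local algebras of the field. The effects $F^e(M)$ need not commute, although the algebras from which they arise are graded local. A different route from local field theory to particle localization, based on the stress-energy tensor, is taken by Moretti \cite{M26}.

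Lechner and de Oliveira \cite{LO26} study countably additive maps from the causal logic to lattices of real subspaces, with the symplectic complement expressing locality, and connect them with modular localization. Applying (\ref{NOBOSE}) to the associated Weyl algebras shows that, for such covariant maps with positive energy and no translation invariant vectors, countable additivity cannot hold for all Borel partitions of a light hyperplane. It has to be confined to more regular regions. With the real orthogonal complement in place of the symplectic one, (\ref{MAJ}) gives additivity on the whole causal logic.

Two questions remain open. The first is whether finite energy follows from finiteness of the number of components. By (\ref{SPIN}), a counterexample would be a Wightman theory of spinor fields which is canonical and irreducible on every light hyperplane and has $\int m^2d\rho=\infty$. The second concerns FRCL with infinitely many components. They are CAR nets on light hyperplanes by (\ref{CAR}), but we have not determined their dynamics.

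\end{document}
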